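\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\prf}{\noindent{\bfseries Proof}\ \ }
\newcommand{\qed}{\mbox{ $\square$}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\Large\bfseries Decomposition of the vertex operator algebra
$V_{\sqrt2A_l}$ into irreducible Virasoro modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Write $L(c,h)$ for the irreducible Virasoro module of central charge $c$
and highest weight $h$. Dong, Li, Mason and Norton \cite{DLMN} split the
Virasoro element of the lattice vertex operator algebra $V_{\sqrt2A_l}$
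into $l+1$ mutually orthogonal conformal vectors. These generate a
subalgebra
\[
T\cong\bigotimes_{i=1}^{l+1}L(c_i,0),\qquad
c_i=1-\frac{6}{(i+2)(i+3)}\quad(i\le l),\qquad c_{l+1}=\frac{2l}{l+3}.
\]
The problem is to find the irreducible $T$-submodules of
$V_{\sqrt2A_l}$ and their multiplicities.

It was solved for $l=2$ in \cite{KMY}, and for $l=3$ by Dong, Lam and
Yamada \cite{DLY1}, who then treated the lattices $\sqrt2D_l$
\cite{DLY2}. For arbitrary $l$, the summands of minimal weight at most two
were found in \cite{Y}. The strongest general result known to us is that of
Lam and Yamada \cite{LY}. They decompose $V_{\sqrt2A_l}$ over a larger
algebra, in which $L(c_{l+1},0)$ is replaced by a parafermion algebra. For
$l\ge4$ we have $c_{l+1}>1$, and their theorem leaves open which
$L(c_{l+1},h)$ occur.

In this paper we solve the problem for every $l\ge4$. The candidates for
the last highest weight are
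\[
\frac{a(a+1)}{l+3}+n,\qquad a,n\in\Z,\quad 0\le a\le\frac{l+1}2,\quad n\ge0.
\]
We give a formula for the multiplicity and determine exactly when it
vanishes. This happens for $(a,n)=(0,1)$, $(0,2)$, $(1,2)$, for
$(a,n)=((l+1)/2,1)$ when $l$ is odd, and in fourteen sporadic cases, all
with $l=4$, $5$ or $7$. Every other candidate occurs. The full statement is
Theorem \ref{main}.

The multiplicity formula follows quickly from \cite{LY} and the string
functions of Kac and Peterson \cite{KP}. The new part is the determination
of its zeros, for the formula is an alternating sum of partition numbers
with exponentially large cancellation. The main idea is to bound the
multiplicity from below by the trace of an involution, which has a much
simpler generating function. An injection of partitions shows that this
trace is nonzero when $l$ is large compared with $\sqrt n$. In the opposite
range we use the circle method of Hardy, Ramanujan and Rademacher \cite{R},
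with constants uniform in $l$. What remains is a finite calculation with
partition numbers, whose outcome is tabulated in Section 4.

\section{An automorphism of the parafermion modules}

Throughout the paper
\[
k=l+1\ge5,\qquad K=k+2,\qquad c=\frac{2(k-1)}{K},\qquad
\kappa=\frac{c-1}{24}=\frac{K-6}{24K}.
\]
The letter $a$ denotes an integer with $0\le a\le k/2$, and we set
\[
d=2a+1,\qquad e=K-d\ge1,\qquad h_a=a(a+1)/K.
\]
We write $(x;q)_\infty=\prod_{n\ge0}(1-xq^n)$ and
$1/(q;q)_\infty=\sum p(n)q^n$. Coefficients of power series with negative
index are zero.

Let $L_{\widehat{sl}_2}(k,i)$, $0\le i\le k$, be the integrable module of
level $k$ whose top level has dimension $i+1$, and let $H\in sl_2$ be the
coroot. Put
\[
M^{i,j}=\{v\in L_{\widehat{sl}_2}(k,i)\mid
H(n)v=(i-2j)\delta_{n,0}v\ \text{ for }n\ge0\},\qquad 0\le j\le i.
\]
Then $M^{0,0}$ is the parafermion vertex operator algebra, of central
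charge $c$. Each $M^{i,j}$ is a unitary module for its Virasoro algebra. We
use the following four known facts. A convenient source for the first two
is \cite[Sections 3 and 5]{AYY}.

\medskip
(A) The $k(k+1)/2$ irreducible $M^{0,0}$-modules are the $M^\mu$ with
$\mu$ in
\[
I=\{(i,j)\mid 0<j<i\le k\}\cup\{(i,0)\mid0\le i\le k/2\}
\cup\{(i,i)\mid1\le i<k/2\}.
\]
The lowest weight of $M^{i,j}$ is
\[
h_{i,j}=\frac{2kj(i-j)+ki-(i-2j)^2}{2kK}.
\]
In particular $h_{2a,a}=h_a$.

(B) Put $h^i_{u,v}=\dfrac{(u(i+3)-v(i+2))^2-1}{4(i+2)(i+3)}$. Let
$\mathcal A$ be the set of integer sequences $\mathbf a=(a_1,\dots,a_k)$
with $0\le a_i\le i/2$, and put
$U_{\mathbf a}=\bigotimes_{i=1}^{l}L(c_i,h^i_{2a_i+1,\,2a_{i+1}+1})$.
By \cite{LY}, there is an isomorphism of $T$-modules
\begin{equation}\label{LY}
V_{\sqrt2A_l}\cong\bigoplus_{\mathbf a\in\mathcal A}
U_{\mathbf a}\ot M^{2a_k,a_k}.
\end{equation}

(C) Put $F_\mu(q)=(q;q)_\infty\tr_{M^\mu}q^{L(0)-h_\mu}$. The string
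function formula \cite{KP}, in the form recalled in \cite[Section 2]{Mo},
reads
\begin{equation}\label{hecke}
F_{i,j}(q)=\frac1{(q;q)_\infty}
\Bigl(\sum_{u,v\ge0}-\sum_{u,v<0}\Bigr)(-1)^{u+v}
q^{\binom{u+1}2+\binom{v+1}2+(k+1)uv+(i-j)u+jv}.
\end{equation}

(D) Let $q=\exp(2\pi\sqrt{-1}\,\tau)$ and
$G_\mu(\tau)=q^{h_\mu-\kappa}F_\mu(q)$. This is $\eta(\tau)$ times the
character of $M^\mu$. By \cite{KP} (see also \cite{DKR}), the vector
$G=(G_\mu)_{\mu\in I}$ satisfies
\[
G(\tau)=(-\sqrt{-1}\,\tau)^{-1/2}\,S\,G(-1/\tau)
\]
for a unitary matrix $S$, whose row $(2a,a)$ has the entries
\[
S_{i,j}=\frac2{\sqrt{kK}}\sin\frac{\pi d(i+1)}K,\qquad (i,j)\in I.
\]
Hence $(\im\tau)^{1/4}\|G(\tau)\|$ is invariant under $SL_2(\Z)$.

\begin{lem}\label{mult}
We have $M^{2a,a}\cong\bigoplus_{n\ge0}m_a(n)L(c,h_a+n)$, where
\begin{equation}\label{m}
\sum_{n\ge0}m_a(n)q^n=\delta_{a,0}\,q+\frac1{(q;q)_\infty}
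\sum_{w\ge0}(-1)^wq^{\binom{w+1}2+aw}(1-q^{e(w+1)})
\sum_{u=0}^wq^{ku(w-u)}.
\end{equation}
\end{lem}

\prf Unitarity gives complete reducibility. Since $c>1$, the graded
dimension of $L(c,h)$ is $q^h/(q;q)_\infty$ for $h>0$, and
$(1-q)/(q;q)_\infty$ for $h=0$ \cite[Lecture 8]{KR}. Therefore
$\sum m_a(n)q^n=\delta_{a,0}q+F_{2a,a}(q)$. In the second sum of
\eqref{hecke} replace $(u,v)$ by $(-1-u,-1-v)$. Collecting the terms with
$u+v=w$ gives \eqref{m}.\qed

\medskip
The group $SL_2(\C)$ acts on $L_{\widehat{sl}_2}(k,2a)$, with $-1$ acting
trivially. So $\sigma=\left(\begin{smallmatrix}0&1\\-1&0
\end{smallmatrix}\right)$ acts as an involution, and it sends $H(n)$ to
$-H(n)$. It therefore preserves $M^{2a,a}$ and commutes with the Virasoro
algebra there. The corresponding orbifold of $M^{0,0}$ is studied in
\cite{JW}. Define $s(n)$ and $\ep_a(n)$ by
\[
\sum s(n)q^n=(-q;q^2)_\infty,\qquad
\sum\ep_a(n)q^n=(-q;q^2)_\infty\sum_{j\in\Z}(-1)^jq^{Kj^2+dj}.
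\]

\begin{lem}\label{trace}
For $n\ge2$ we have $m_a(n)\ge|\ep_a(n)|$ and
$m_a(n)\equiv\ep_a(n)\pmod2$.
\end{lem}

\prf By the Weyl--Kac formula, the trace of $z^{H(0)/2}q^{L(0)-h_a}$ on
$L_{\widehat{sl}_2}(k,2a)$ is
\[
\frac{\sum_{j\in\Z}q^{Kj^2+dj}\,(z^{a+Kj}-z^{-a-1-Kj})}
{(1-z^{-1})(q;q)_\infty(zq;q)_\infty(z^{-1}q;q)_\infty}.
\]
As $\sigma$ is conjugate to $\mathrm{diag}(\sqrt{-1},-\sqrt{-1})$, its
graded trace is the value at $z=-1$. Only the kernel of $H(0)$ contributes
to the trace of $\sigma$. This kernel is the tensor product of $M^{2a,a}$
with the Heisenberg Fock space, on which the graded trace of $\sigma$ is
$1/(-q;q)_\infty$. Since $1/(-q;q)_\infty=(q;q^2)_\infty$, we obtain
\[
(q;q)_\infty\tr_{M^{2a,a}}\sigma q^{L(0)-h_a}
=(-1)^a(q;q^2)_\infty\sum_{j\in\Z}(-1)^{Kj}q^{Kj^2+dj}.
\]
Because $d$ is odd, the right side is $(-1)^a\sum\ep_a(n)(-q)^n$. As in
Lemma \ref{mult}, for $n\ge2$ the coefficient of $q^n$ on the left is the
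trace of $\sigma$ on the highest weight vectors of weight $h_a+n$. This is
the trace of an involution on a space of dimension $m_a(n)$.\qed

\medskip
Pairing $j=i$ with $j=-i-1$ and writing $u_i=Ki^2+di$, we get
\begin{equation}\label{eps}
\ep_a(n)=\sum_{i\ge0}(-1)^i\bigl\{s(n-u_i)-s(n-u_i-(2i+1)e)\bigr\}.
\end{equation}
Put $\delta(n)=s(n)-s(n-1)$. Euler's expansion of $(-q^3;q^2)_\infty$
gives
\begin{equation}\label{delta}
\sum\delta(n)q^n=(1-q^2)(-q^3;q^2)_\infty
=1-q^2+\sum_{i\ge1}\frac{q^{i(i+2)}}{\prod_{j=2}^i(1-q^{2j})}.
\end{equation}
Thus $\delta(n)\ge0$ except for $\delta(2)=-1$, and
$\delta(0)=\delta(3)=1$. It follows that $s(n)\ge s(n-t)$ whenever
$t\ge3$. So the braces in \eqref{eps} with $i\ge1$ are nonnegative.

\section{Some estimates for the multiplicities}

We begin with the case where $K$ is large.

\begin{lem}\label{large}
If $n\ge64$ and $K\ge4\sqrt n+2$, then $\ep_a(n)>0$.
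\end{lem}

\prf List the numbers $u_i+je$, with $i$ odd and $0\le j\le2i$, as
$t_0<t_1<\cdots$. We claim that
\begin{equation}\label{tr}
t_r\ge K+1+rK/2.
\end{equation}
This holds for $t_0=K+d$, $t_1=2K$ and $t_2=2K+e$. If $t_r$ comes from
$i\ge3$, then $r<(i+1)(i+2)/2$ and $t_r>Ki^2$, which proves the claim.
Omitting the terms with even $i\ge2$ from \eqref{eps}, we have
\begin{equation}\label{D}
\ep_a(n)\ge\sum_{w=n-e+1}^{n}D(w),\qquad
D(w)=\delta(w)-\sum_{r\ge0}\delta(w-t_r).
\end{equation}

Let $A(w)$ be the set of tuples $(i;x_2,\dots,x_i)$ of nonnegative integers
whose weight $i(i+2)+\sum_j2jx_j$ equals $w$. For $i=0,1$ there are no
$x_j$. By \eqref{delta}, $\delta(w)=|A(w)|-\delta_{w,2}$. For $w\le n$ we
construct an injection
\[
\coprod_{r\ge0}A(w-t_r)\longrightarrow A(w)
\]
such that every image has $x_2\ge1$. Take
$(i;x_2,\dots,x_i)\in A(w-t_r)$.

Suppose first that $i\ge3$. Then
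\[
(i+1)^2\le n-K\le (K-2)^2/16-K<(K-10)^2/16,
\]
so $4i+15\le K$. Choose $i'\in\{i+1,i+2\}$ with $i'\equiv w\pmod2$. Extend
the tuple to one with first entry $i'$ by setting $x_{i'}=r$, and also
$x_{i+1}=0$ if $i'=i+2$. The weight grows by at most
$4i+8+2(i+2)r\le K-7+rK/2$. By \eqref{tr}, it falls short of $w$ by an even
number which is at least $8$. Write this number as $4x+6y$ with $x\ge1$ and
$y\in\{0,1\}$, and add $x$ to $x_2$ and $y$ to $x_3$. The image determines
$r=x_{i'}$, because $i'\ge4$. It then determines $i$, because
$i\equiv w-t_r\pmod2$, and hence the original tuple.

Suppose next that $i\le2$. Such tuples have the weights
$0,3,8,12,16,\dots$, each once, so there is at most one for each $r$. Since
$K\ge34$, we have $w\ge35+17r$. If $w$ is even, send the tuple to the
element $(4;x,y,r)$ of $A(w)$ with $y\in\{0,1\}$. Here $x\ge1$. This does
not collide with the first case, which produces $i'=4$ only when $w-t_r$ is
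odd and at least $15$. If $w$ is odd, send the tuple to the element
$(3;x,y)$ of $A(w)$ with $y\in\{2r,2r+1\}$. Again $x\ge1$. This completes
the construction.

Hence $D(w)\ge0$ for all $w\le n$ except for $D(2)=-1$. If $D(2)$ occurs in
\eqref{D}, then so does $D(3)=1$. Finally, $A(n)$ has an element with
$x_2=0$, of the form $(4;0,y,z)$ or $(5;0,y,z,0)$, since every even number
$\ge12$ can be written as $6y+8z$. So $D(n)\ge1$ and $\ep_a(n)>0$.\qed

\medskip
For the opposite range we need to control the negative powers of $q$ in
$G$. Let $I_-=\{\mu\in I\mid h_\mu<\kappa\}$.

\begin{lem}\label{polar}
$(1)$ If $(i,j)\in I_-$, then $h_{i,j}\ge0.45\,i/K$. If $K\le17$, then
$I_-=\{(0,0)\}$.

$(2)$ If $\im\tau\ge\sqrt3/2$, then $|F_\mu(q)-1|\le4.1|q|<0.02$ for all
$\mu\in I$.
\end{lem}

\prf (1) If $0<j<i$, then $h_{i,j}\ge j(i-j)/K\ge i/(2K)$. Otherwise
$i\le k/2$ and $h_{i,j}=i(k-i)/(2kK)$. In this case $h_{i,j}<\kappa$ means
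$12i(k-i)<k(k-4)$, which forces $i<k/10$. This proves the first assertion.
The least positive $h_\mu$ is $(k-1)/(2kK)$, and it exceeds $\kappa$ for
$k\le15$.

(2) By \eqref{hecke}, with $x=|q|\le\exp(-\pi\sqrt3)$,
\[
|F_\mu(q)-1|\le
\frac{(1+x)\bigl(\sum_{u\ge0}x^{u(u+1)/2}\bigr)^2}{(x;x)_\infty}-1\le4.1x.
\qquad\square
\]

Put $n_0=144$ for $K=7$, $n_0=81$ for $K=8$, and $n_0=64$ for $K\ge9$.

\begin{lem}\label{circle}
If $n\ge n_0$ and $K\le4\sqrt n+2$, then $m_a(n)>0$.
\end{lem}

\prf In this proof $\mathrm i=\sqrt{-1}$ and $\mathrm e^x=\exp x$. Set
\[
\nu=n+h_a-\kappa,\quad X=4\pi\sqrt{\kappa\nu},\quad r=\sqrt{\kappa/\nu},
\quad Y=\frac1{3r},\quad y=\frac r3=\frac1{9Y}.
\]
Then $2\pi\kappa Y=2\pi\nu y=X/6$. Since $\kappa<1/24$ and
$K\le4.25\sqrt n$, we have
\[
Y\ge1.632\sqrt n>13,\qquad Y/K\ge0.384.
\]
For each $i$ there are at most $i+1$ pairs $(i,j)\in I$. Put
$(\Lambda,\theta)=(1,1)$ if $K\le17$, and $(\Lambda,\theta)=(1.28,0.82)$ if
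$K\ge18$. Lemma \ref{polar} (1) gives
\begin{equation}\label{sums}
\sum_{\mu\in I_-}\mathrm e^{-4\pi Yh_\mu}\le\Lambda,\qquad
\sum_{(0,0)\ne(i,j)\in I_-}(i+1)\mathrm e^{-6\pi Yh_{i,j}}\le1-\theta.
\end{equation}
Indeed, the two sums are at most $\sum_{i\ge0}(i+1)\mathrm e^{-2.17i}<1.28$
and $\sum_{i\ge1}(i+1)^2\mathrm e^{-3.25i}<0.18$. Define $g>0$ by
\[
g^2=1.05\bigl(k(k+1)/2+\Lambda\mathrm e^{X/3}\bigr).
\]
By Lemma \ref{polar} (2), $\|G(\tau)\|\le g$ for
$\sqrt3/2\le\im\tau\le Y$.

The images of the half-plane $\im\tau>Y$ under $SL_2(\Z)$ are that
half-plane and a family of open discs with disjoint closures. The disc
tangent to the real axis at the reduced fraction $u/v$ has diameter
$1/(v^2Y)$. If $\tau$ lies in none of these regions, we move it to the
standard fundamental domain and use (D) to obtain
\begin{equation}\label{outside}
|G_{2a,a}(\tau)|\le g\,(Y/\im\tau)^{1/4}.
\end{equation}
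Now
\[
m_a(n)=\int_{-1/4+\mathrm iy}^{3/4+\mathrm iy}
G_{2a,a}(\tau)\,\mathrm e^{-2\pi\mathrm i\nu\tau}\,d\tau .
\]
The segment of integration meets only the discs at $0$ and $1/2$. We
replace its chord in the second disc by the upper boundary arc, and treat
the three parts of the resulting path in turn.

\smallskip
\emph{The horizontal part outside the discs.} By \eqref{outside}, it
contributes at most $g\,r^{-1/2}\mathrm e^{X/6}$ in absolute value.

\smallskip
\emph{The arc over $1/2$.} Its circle has diameter $3r/4$, and its length
is $(3r/2)\arccos(2/3)<1.27r$. On it we have $y\le\im\tau\le3r/4$. By
\eqref{outside}, it contributes at most
$1.27\,g\,r^{1/2}\mathrm e^{3X/8}$.

\smallskip
\emph{The chord in the disc at $0$.} This disc has diameter $3r$, and the
chord has length less than $2r$. On the chord we use
\[
G_{2a,a}(\tau)=(-\mathrm i\tau)^{-1/2}\sum_{\mu\in I}S_\mu G_\mu(-1/\tau),
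\qquad \sum_{\mu\in I}|S_\mu|^2=1.
\]
Write $G=G^-+G^+$, where $G^-_\mu=q^{h_\mu-\kappa}$ for $\mu\in I_-$ and
$G^-_\mu=0$ otherwise. By Lemma \ref{polar} (2), each entry of
$G^+(-1/\tau)$ has absolute value at most $1.02$, so
$\|G^+(-1/\tau)\|\le g$. As $|\tau|\ge y$, the contribution of $G^+$ is at
most $2\sqrt3\,g\,r^{1/2}\mathrm e^{X/6}$.

For $G^-$ we replace the chord by the whole boundary circle, traversed
clockwise from $0$ to $0$. The error comes from the two arcs below the
chord. On them $\|G^-(-1/\tau)\|\le g$ and $\im\tau\le y$. They are
parametrized by $|\tau|=3r\sin\psi$ with $0<\sin\psi\le1/3$, and
$|d\tau|=3r\,d\psi$. So $\int|\tau|^{-1/2}|d\tau|\le4.25\,r^{1/2}$ over the
two arcs, and the error is at most $4.25\,g\,r^{1/2}\mathrm e^{X/6}$. On
the whole circle, the substitution $z=\mathrm i/\tau$ and Hankel's formula
give, for $b>0$,
\[
\int(-\mathrm i\tau)^{-1/2}
\mathrm e^{2\pi\mathrm ib/\tau-2\pi\mathrm i\nu\tau}d\tau
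=2\pi\sum_{j\ge0}\frac{(2\pi\nu)^j(2\pi b)^{j+1/2}}{j!\,\Gamma(j+3/2)}
=\sqrt{\frac2\nu}\,\sinh(4\pi\sqrt{b\nu}).
\]

\smallskip
Altogether $|m_a(n)-M|\le R$, where
\begin{equation}\label{MR}
\begin{split}
M&=\sqrt{2/\nu}\sum_{\mu\in I_-}S_\mu
\sinh\bigl(4\pi\sqrt{(\kappa-h_\mu)\nu}\bigr),\\
R&=g\bigl((1+8r)\,r^{-1/2}\mathrm e^{X/6}
+1.27\,r^{1/2}\mathrm e^{3X/8}\bigr).
\end{split}
\end{equation}
We have $|S_{i,j}|\le(i+1)S_{0,0}$ and
\[
S_{0,0}\ge\frac2{\sqrt{kK}}\sin\frac\pi K\ge\frac{2\pi}{K^2}.
\]
The hyperbolic sine belonging to $\mu$ is at most
$\mathrm e^{-6\pi Yh_\mu}\sinh X$. So \eqref{sums} yields
$M\ge\theta\,(2\pi/K^2)\sqrt{2/\nu}\,\sinh X$. We substitute
$r=4\pi\kappa/X$ and $\sqrt\nu=X/(4\pi\sqrt\kappa)$. Using $X>11.5$, which
is confirmed in the table below, we find $R/M\le Q$, where
\[
Q=\frac{K^2}{\theta}\sqrt{1.05\Lambda+0.525\,k(k+1)\,\mathrm e^{-X/3}}
\left(\frac{\kappa^{-1}+9}{197}X^{3/2}\mathrm e^{-2X/3}
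+0.081\,X^{1/2}\mathrm e^{-11X/24}\right).
\]
This expression decreases in $X$ for $X\ge11.5$. In each of the following
ranges we insert the largest $K$, the largest $\kappa^{-1}$, and the lower
bound for $X$ that comes from $\nu\ge n_0-1/24$.
\[
\begin{array}{c|ccccccc}
K&7&8&9&10\text{--}12&13\text{--}17&18\text{--}25&\ge26\\\hline
\kappa^{-1}\le&168&96&72&60&44.6&36&31.2\\
X\ge&11.63&11.53&11.84&12.97&15.04&16.74&17.98\\
Q<&0.96&0.87&0.78&0.71&0.41&0.46&0.46
\end{array}
\]
In the last column $X\ge2.248\sqrt n$, so $K\le1.9X$. There we replace both
$K^2$ and $k(k+1)$ by $(1.9X)^2$, and the resulting expression still
decreases in $X$. In every case $R<M$, so $m_a(n)>0$.\qed

\section{Decomposition of $V_{\sqrt2A_l}$}

By Lemmas \ref{trace}, \ref{large} and \ref{circle}, we have $m_a(n)>0$ for
all $n\ge n_0$. The next two lemmas deal with $n<n_0$. Note that $(K,e)$
determines $(k,a)$, and that $K-e$ is positive and odd.

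\begin{lem}\label{middle}
If $12\le n<n_0$, then $m_a(n)>0$.
\end{lem}

\prf By Lemma \ref{trace} we need only consider the zeros of $\ep_a(n)$.
They are found from \eqref{eps}. Gauss's identity gives
$s(n)=\sum_tp((n-t)/4)$, summed over the triangular numbers
$t\equiv n\pmod4$. The values $s(0),\dots,s(63)$ are
\[
\begin{array}{l}
1,1,0,1,1,1,1,1,2,2,2,2,3,3,3,4,5,5,5,6,7,8,8,9,11,12,12,14,\\
16,17,18,20,23,25,26,29,33,35,37,41,46,49,52,57,63,68,72,78,\\
87,93,98,107,117,125,133,144,157,168,178,192,209,223,236,255.
\end{array}
\]
For $K=7,8$ there are seven series, and we evaluate \eqref{eps} for all
$n<n_0$. For $K\ge9$ we have $u_3>63$, so
\begin{equation}\label{four}
\ep_a(n)\ge s(n)-s(n-e)-s(n-2K+e)+s(n-2K-2e).
\end{equation}
Put $s^*(n)=\max_{j\le n}s(j)$. If $e\ge9$, then $2K-e\ge11$, and the right
side of \eqref{four} is at least $s(n)-s^*(n-9)-s^*(n-11)$. By the list
above, this is positive for $12\le n\le63$. If $e\le8$, the right side of
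\eqref{four} no longer depends on $K$ once $2K-e>63$, so there are only
finitely many values to inspect.

The outcome is that $\ep_a(n)>0$ except at the following $n$. The number in
parentheses is $m_a(n)$, computed from \eqref{m}. It is always even, as
Lemma \ref{trace} requires.

\begin{center}\small
\begin{tabular}{c|p{10cm}}
$(K,e)$&$n\,(m_a(n))$\\\hline
$(7,2)$&12(2), 13(2), 14(2), 15(2), 17(2), 18(2), 20(4), 22(4), 23(4),
26(6), 27(6), 29(6), 30(8), 31(8), 34(10), 35(10), 37(12), 38(12),
42(16), 47(22), 50(26), 51(28), 58(42), 62(52)\\
$(7,4)$&13(2), 14(2), 18(4), 19(4), 20(4), 26(6), 29(8), 31(10)\\
$(7,6)$&14(2), 18(2), 22(2), 23(2)\\
$(8,1)$&13(2), 14(4), 15(4), 16(4), 17(4), 18(6), 20(6), 22(8), 23(8),
25(10), 26(14), 29(16), 30(20), 31(20), 34(28), 37(34), 38(40), 41(50),
42(58), 50(110)\\
$(8,3)$&13(6), 14(8), 18(12), 19(12)\\
$(8,5)$&14(6)\\
$(9,2)$&14(10), 17(16), 18(18), 19(20), 26(50)\\
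$(9,4)$&14(14)\\
$(10,1)$&13(6), 14(8), 17(12), 18(16), 19(18), 20(22), 22(30), 26(50),
29(70), 34(140)\\
$(10,3)$&18(36)\\
$(11,2)$&14(18), 18(38), 23(84)\\
$(12,1)$&13(10), 14(14), 17(22), 18(28), 22(54), 23(62), 26(102)\\\hline
$K\ge13$, $e=2$&14, 18\\
$K\ge14$, $e=1$&13, 14, 17, 18, 22, 26
\end{tabular}
\end{center}

It remains to treat the last two rows. Let $p_t(n)=p(n)-p(n-t)$ be the
number of partitions of $n$ with no part equal to $t$. For $t\ge2$ it is
nondecreasing in $n$. In these two rows \eqref{m} gives
\[
m_a(n)\ge p_e(n)-2p_{2e}(n-a-1)-2p_{4e}(n-3a-6).
\]
If $e=2$, then $a\ge5$, and the right side is at least $24$ and $44$ for
the two values of $n$. If $e=1$, then $a\ge6$, and it is at least
$12,18,26,36,60,88$ for the six values of $n$.\qed

\medskip
Let $Z_l$ consist of the pairs $(a,n)=(0,1)$, $(0,2)$, $(1,2)$, the pair
$((l+1)/2,1)$ if $l$ is odd, and the following further pairs:
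\begin{equation}\label{sporadic}
\begin{array}{ll}
l=4:&(0,6),\ (0,7),\ (0,9),\ (0,11),\ (1,4),\ (2,3),\ (2,5),\ (2,6);\\
l=5:&(0,7),\ (2,3),\ (3,4),\ (3,5),\ (3,7);\\
l=7:&(4,5).
\end{array}
\end{equation}

\begin{lem}\label{small}
For $n\le11$ we have $m_a(n)=0$ if and only if $(a,n)\in Z_l$.
\end{lem}

\prf Since $2a+e\ge6$, formula \eqref{m} reduces for $n\le11$ to
\[
m_a(n)=\delta_{a,0}\delta_{n,1}+C_a(n)-p(n-e)+2p(n-a-2e-1)+p(n-4a-e-2),
\]
where $C_a(n)=p(n)+2\sum_{w\ge1}(-1)^wp(n-\binom{w+1}2-aw)$. The values for
$n=0,\dots,11$ are
\[
\begin{array}{l}
C_0:\ 1,-1,0,1,1,1,1,1,2,2,4,4,\\
C_1:\ 1,1,0,1,1,3,3,5,6,8,10,14,\\
C_2:\ 1,1,2,1,3,3,5,7,10,12,18,22,\\
C_3:\ 1,1,2,3,3,5,7,9,12,18,22,30,\\
C_4:\ 1,1,2,3,5,5,9,11,16,20,28,36.
\end{array}
\]
For $a\ge5$ we have $C_a(n)=p(n)-2p(n-a-1)\ge C_4(n)$.

If $k\ge8$ and $e\ge2$, then $2a+e\ge9$, and these values show that
$C_a(n)>p(n-e)$ unless $(a,n)$ is $(0,1)$, $(0,2)$ or $(1,2)$. In those
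three cases $m_a(n)=0$. If $e=1$ and $a\ge5$, then $m_a(1)=0$. Moreover
$m_a(n)\ge p_1(n)-2p_2(n-6)$, which is positive for $n\ne1$. In the twelve
remaining cases, $m_a(0),\dots,m_a(11)$ are as follows.
\[
\begin{array}{c|l||c|l}
(k,a)&&(k,a)&\\\hline
(5,0)&1,0,0,1,1,1,0,0,1,0,1,0&(6,3)&1,0,1,1,0,0,2,0,1,2,2,2\\
(5,1)&1,1,0,1,0,2,1,2,1,1,2,2&(7,0)&1,0,0,1,1,1,1,1,1,1,3,2\\
(5,2)&1,1,1,0,1,0,0,2,1,1,2,2&(7,1)&1,1,0,1,1,3,2,4,4,5,5,7\\
(6,0)&1,0,0,1,1,1,1,0,1,1,2,1&(7,2)&1,1,2,1,2,2,3,4,5,5,7,9\\
(6,1)&1,1,0,1,1,2,2,3,3,3,3,4&(7,3)&1,1,1,2,1,2,2,2,3,5,4,6\\
(6,2)&1,1,2,0,2,1,2,2,3,3,5,4&(8,4)&1,0,1,1,2,0,2,2,3,2,4,4
\end{array}
\]
The zeros are exactly the pairs in $Z_l$.\qed

\medskip
Finally, the modules $U_{\mathbf a}$ in \eqref{LY} are pairwise
inequivalent. Indeed, for indices in the range considered,
$h^i_{u,v}=h^i_{u',v'}$ holds only if $(u',v')$ is $(u,v)$ or
$(i+2-u,i+3-v)$. The second possibility is excluded when $u,v,u',v'$ are
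all odd. Combining \eqref{LY} with Lemma \ref{mult} and the results above,
we arrive at the main theorem.

\begin{thm}\label{main}
Let $l\ge4$. As a $T$-module,
\[
V_{\sqrt2A_l}\cong
\bigoplus_{\substack{a_1,\dots,a_{l+1}\in\Z\\0\le a_i\le i/2}}\
\bigoplus_{n\ge0}\ m_{a_{l+1}}(n)\;U_{\mathbf a}\ot
L\Bigl(\frac{2l}{l+3},\,\frac{a_{l+1}(a_{l+1}+1)}{l+3}+n\Bigr),
\]
where $U_{\mathbf a}=\bigotimes_{i=1}^lL(c_i,h^i_{2a_i+1,\,2a_{i+1}+1})$,
and $m_a(n)$ is given by \eqref{m} with $k=l+1$ and $e=l+2-2a$.

The irreducible $T$-modules displayed are pairwise inequivalent. The one
indexed by $(\mathbf a,n)$ occurs in $V_{\sqrt2A_l}$ if and only if
$(a_{l+1},n)$ is none of the following:
\begin{enumerate}
\item[$(1)$] $(0,1)$, $(0,2)$ or $(1,2)$;
\item[$(2)$] $((l+1)/2,1)$, for odd $l$;
\item[$(3)$] one of the fourteen pairs in \eqref{sporadic}, for $l=4,5,7$.
\end{enumerate}
\end{thm}

We close with two consequences of the proofs. First, for fixed $l$ and $a$,
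\eqref{MR} gives
\[
m_a(n)\sim\sqrt{\frac{2}{(l+1)(l+3)\,n}}\;\sin\frac{(2a+1)\pi}{l+3}\;
\exp\left(\pi\sqrt{\frac{2(l-3)\,n}{3(l+3)}}\right)\qquad(n\to\infty).
\]
So the multiplicities are unbounded for every $l\ge4$, whereas for $l=3$
they all equal one \cite{DLY1}. Second, for $2\le n<l+2-2a$ we have
$m_a(n)=C_a(n)$. By the generating function of Andrews and Garvan
\cite{AG}, this is the number of partitions of $n$ whose crank lies between
$-a$ and $a$. The same false theta series appear in the parafermion
characters computed in \cite{AMW}.

\begin{thebibliography}{DLMN}\small

\bibitem[AG]{AG} G. E. Andrews and F. G. Garvan, Dyson's crank of a
partition, Bull. Amer. Math. Soc. 18 (1988), 167--171.

\bibitem[AMW]{AMW} D. Adamovi\'c, A. Milas and Q. Wang, On parafermion
vertex algebras of $\mathfrak{sl}(2)_{-3/2}$ and $\mathfrak{sl}(3)_{-3/2}$,
arXiv:2005.02631.

\bibitem[AYY]{AYY} T. Arakawa, H. Yamada and H. Yamauchi, $\Z_k$-code
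vertex operator algebras, arXiv:1907.10216.

\bibitem[DKR]{DKR} C. Dong, V. G. Kac and L. Ren, Trace functions of the
parafermion vertex operator algebras, arXiv:1810.04790.

\bibitem[DLMN]{DLMN} C. Dong, H. Li, G. Mason and S. P. Norton, Associative
subalgebras of the Griess algebra and related topics, in: The Monster and
Lie Algebras, de Gruyter, 1998, 27--42.

\bibitem[DLY1]{DLY1} C. Dong, C. H. Lam and H. Yamada, Decomposition of the
vertex operator algebra $V_{\sqrt2A_3}$, arXiv:math/9903115.

\bibitem[DLY2]{DLY2} C. Dong, C. H. Lam and H. Yamada, Decomposition of the
vertex operator algebra $V_{\sqrt2D_l}$, Commun. Contemp. Math. 3 (2001),
137--151.

\bibitem[JW]{JW} C. Jiang and Q. Wang, Representations of $\Z_2$-orbifold
of the parafermion vertex operator algebra $K(sl_2,k)$, arXiv:1712.07277.

\bibitem[KMY]{KMY} M. Kitazume, M. Miyamoto and H. Yamada, Ternary codes
and vertex operator algebras, J. Algebra 223 (2000), 379--395.

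\bibitem[KP]{KP} V. G. Kac and D. H. Peterson, Infinite-dimensional Lie
algebras, theta functions and modular forms, Adv. Math. 53 (1984),
125--264.

\bibitem[KR]{KR} V. G. Kac and A. K. Raina, Bombay Lectures on Highest
Weight Representations of Infinite Dimensional Lie Algebras, World
Scientific, 1987.

\bibitem[LY]{LY} C. H. Lam and H. Yamada, Decomposition of the lattice
vertex operator algebra $V_{\sqrt2A_l}$, J. Algebra 272 (2004), 614--624.

\bibitem[Mo]{Mo} E. T. Mortenson, On Hecke-type double-sums and general
string functions for the affine Lie algebra $A_1^{(1)}$, arXiv:2110.02615.

\bibitem[R]{R} H. Rademacher, On the expansion of the partition function in
a series, Ann. of Math. 44 (1943), 416--422.

\bibitem[Y]{Y} H. Yamada, Highest weight vectors with small weights in the
vertex operator algebra associated with a lattice of type $\sqrt2A_l$,
Comm. Algebra 29 (2001).

\end{thebibliography}

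\end{document}
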